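\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\PF}{\mathfrak{P}}
\newcommand{\HH}{\mathcal{H}}

\title{On forest and pseudoforest cuts \\ in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every graph with $n\geq 5$ vertices and fewer than $(8n-13)/3$ edges has a vertex cut that induces a forest. The best previous bounds were $(19n-28)/8$ for forest cuts and $(80n-134)/31$ for bipartite cuts, and our result improves both. The conjectured threshold $3n-6$ (Kaneko; Chernyshev, Rauch, Rautenbach) remains open. However, we show that every graph with $n\geq5$ vertices and at most $3n-6$ edges has a vertex cut inducing a graph with at most one cycle in each component.
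\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A set $M$ of vertices of a graph $G$ is a \emph{vertex cut}, or just a \emph{cut}, if $G-M$ is disconnected. The empty set is a cut of every disconnected graph. We write $G|_M$ for the subgraph induced on $M$. A cut $M$ is an \emph{independent cut}, a \emph{forest cut} or a \emph{bipartite cut} if $G|_M$ is edgeless, acyclic or bipartite, respectively.

The study of such cuts in sparse graphs began with a question of Caro, which was answered in~\cite{ChenYu}.

\begin{theorem}[Chen, Yu, 2002]
\label{thm:independent}
A graph with $n$ vertices and fewer than $2n-3$ edges has an independent cut.
\end{theorem}

The analogue for forests was proposed by Kaneko in 2003 (see~\cite{HRR}) and was rediscovered in~\cite{CRR}, where it was verified for planar graphs.

\begin{conjecture}[Kaneko, 2003; Chernyshev, Rauch, Rautenbach, 2024]
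\label{cnj:main}
A graph with $n\geq 3$ vertices and fewer than $3n-6$ edges has a forest cut.
\end{conjecture}

This would be sharp, since every cut of a $3$-tree contains a triangle. A forest cut is known to exist when the number of edges is less than
\begin{itemize}
    \item $\frac{11n-18}{5}$ (Chernyshev, Rauch and Rautenbach~\cite{CRR}),
    \item $\frac{9n-15}{4}$ (Botler et al.~\cite{Botler}),
    \item $\frac{19n-28}{8}$, for $n\geq4$ (Bogdanov et al.~\cite{Bogdanov}).
\end{itemize}
To our knowledge the last bound has not been improved; see~\cite{HRR,NVV} for recent accounts. Our main result raises the coefficient from $19/8$ to $8/3$.

\begin{theorem}
\label{thm:forest}
Every graph with $n\geq 5$ vertices and fewer than $\frac{8n-13}{3}$ edges has a forest cut.
\end{theorem}

Bogdanov et al.~\cite{Bogdanov} also considered the weaker requirement that the cut be bipartite, and obtained the bound $\frac{80n-134}{31}$ for it. As $\frac83>\frac{80}{31}$, Theorem~\ref{thm:forest} improves this bound as well.

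We do not prove Conjecture~\ref{cnj:main}, but we reach its edge bound for a slightly larger class of cuts. A \emph{pseudoforest} is a graph in which each component contains at most one cycle, and a \emph{pseudoforest cut} is a cut that induces a pseudoforest.

\begin{theorem}
\label{thm:pseudo}
Every graph with $n\geq 5$ vertices and at most $3n-6$ edges has a pseudoforest cut.
\end{theorem}

Hartel, Rauch and Rautenbach~\cite{HRR} proved that a graph with $n\geq5$ vertices and fewer than $\frac{27n-35}{10}$ edges has a cut inducing a $2$-degenerate graph. Pseudoforests are $2$-degenerate, so Theorem~\ref{thm:pseudo} raises the coefficient $27/10$ to $3$ and gives a stronger conclusion.

The earlier bounds rest on an analysis of vertices of small degree. We treat a cut instead as a colouring by ``left'', ``middle'' and ``right'', and ask when a partial colouring can be completed. Sections~\ref{sec:marked} and~\ref{sec:extension} give a sufficient condition for this, in which the constant $8/3$ is optimal. In Section~\ref{sec:local} we deduce a local form of Theorems~\ref{thm:forest} and~\ref{thm:pseudo}, and Section~\ref{sec:estimates} completes their proofs.

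Several ingredients come from earlier work. Our weight function and its modularity are modelled on the quality function of~\cite{Bogdanov}. Colouring a subset and passing to the remaining instance is the potential method of Kostochka and Yancey~\cite{KY}; see~\cite{CranstonYancey} for its use with precoloured vertices and induced forests. Enlarging one side of the cut a vertex at a time is a variant of the contraction argument of Chen and Yu~\cite{ChenYu}. Independent cuts separating two prescribed vertices were studied by Clinch et al.~\cite{Clinch}.

\section{Preliminaries}

Let $X$ and $Y$ be sets of vertices of a graph that is clear from the context. We write $e(X)$ for the number of edges inside $X$ and, if the sets are disjoint, $e(X,Y)$ for the number of edges between them. The number of neighbours of a vertex $v$ in $X$ is $d_X(v)$, and $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$. An edge is \emph{incident with} $X$ if at least one of its ends lies in $X$. For a function $\mu$ on the vertices, $\mu(X)=\sum_{v\in X}\mu(v)$. Parts of a partition may be empty.

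Let $\F$ be the class of forests and $\PF$ the class of pseudoforests. Both are closed under taking subgraphs, contain all graphs with at most two vertices, and do not contain $K_4$. A \emph{$\Psi$-cut} is a cut that induces a graph from the class $\Psi$. Throughout the paper the pair $(\Psi,\alpha)$ is one of the following:
\begin{itemize}
    \item $(\Psi,\alpha)=(\F,\frac83)$, for Theorem~\ref{thm:forest};
    \item $(\Psi,\alpha)=(\PF,3)$, for Theorem~\ref{thm:pseudo}.
\end{itemize}
Statements that do not specify the pair hold for both.

\begin{definition}
Let $\mu$ assign nonnegative integers to the vertices of a graph. A vertex set $M$ is \emph{$\mu$-light} if the following holds:
\begin{itemize}
    \item for $\Psi=\F$, every nonempty $Z\subseteq M$ contains a vertex $v$ such that $d_Z(v)+\mu(v)\leq1$;
    \item for $\Psi=\PF$, every $Z\subseteq M$ satisfies $e(Z)+\mu(Z)\leq|Z|$.
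\end{itemize}
\end{definition}

The standard characterizations of forests and pseudoforests give:

\begin{observation}
\label{obs:light}
For $\mu\equiv0$, a set is $\mu$-light if and only if it induces a graph from $\Psi$.
\end{observation}

\begin{definition}
A \emph{marked graph} is a quadruple $\HH=(H,A,B,\mu)$, where $H$ is a graph, $A,B\subseteq V(H)$, and $\mu\colon V(H)\to\mathbb Z_{\geq0}$. A partition $(M,L,R)$ of $V(H)$ is \emph{admissible} if
\begin{itemize}
    \item there are no edges between $L$ and $R$,
    \item $A\cap R=\varnothing$ and $B\cap L=\varnothing$,
    \item $M$ is $\mu$-light.
\end{itemize}
For $X\subseteq V(H)$, we denote the marked graph $(H|_X,A\cap X,B\cap X,\mu|_X)$ by $\HH|_X$.
\end{definition}

The marks describe vertices outside $H$ that have already been placed. The sets $A$ and $B$ consist of the vertices with a neighbour on the left and on the right, respectively, and $\mu$ counts neighbours in the cut.

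\begin{definition}
Put $f(0)=0$ and $f(t)=t-(3-\alpha)$ for integers $t\geq1$. The \emph{weight} of a vertex set $X$ in a marked graph is
\[
w(X)=e(X)+|A\cap X|+|B\cap X|+\sum_{v\in X}f(\mu(v))-\alpha|X|.
\]
\end{definition}

Thus $f(t)=t$ for pseudoforests, while $f(t)=t-\frac13$ for forests when $t\geq1$. This discount of $\frac13$ will be needed at the end of Section~\ref{sec:local}. In both cases $f(t)\leq t$ and $f(s+t)\leq f(s)+t$ for all integers $s,t\geq0$.

For pseudoforests we use the following orientation theorem (see~\cite{Hakimi}). It is Hall's theorem applied to the edges of $H$ and $g(v)$ copies of each vertex~$v$.

\begin{theorem}
\label{thm:orientation}
Let $H$ be a graph and $g\colon V(H)\to\mathbb Z_{\geq0}$. If $e(X)\leq g(X)$ for all $X\subseteq V(H)$, then $H$ has an orientation in which each vertex $v$ has in-degree at most $g(v)$.
\end{theorem}

\section{Properties of marked graphs}
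\label{sec:marked}

In this section $\HH=(H,A,B,\mu)$ is an arbitrary marked graph.

\begin{lemma}[Modularity of the weight]
\label{lem:modular}
For all $X,Y\subseteq V(H)$,
\[
w(X\cup Y)+w(X\cap Y)=w(X)+w(Y)+e(X\setminus Y,\,Y\setminus X).
\]
\end{lemma}

\begin{proof}
Each vertex contributes equally to both sides. So does each edge, as one sees by considering the positions of its ends relative to $X$ and $Y$.
\end{proof}

\begin{lemma}
\label{lem:glue}
Let $M_0$ and $M_1$ be disjoint. If $M_0$ is $\mu$-light and $M_1$ is $(\mu+d_{M_0})$-light, then $M_0\cup M_1$ is $\mu$-light.
\end{lemma}

\begin{proof}
Let $Z\subseteq M_0\cup M_1$ be nonempty and put $Z_i=Z\cap M_i$. If $Z_1=\varnothing$, the required condition holds because $M_0$ is $\mu$-light. Assume that $Z_1\neq\varnothing$. For $\Psi=\F$, some $v\in Z_1$ satisfies
\[
d_Z(v)+\mu(v)\leq d_{Z_1}(v)+d_{M_0}(v)+\mu(v)\leq1.
\]
For $\Psi=\PF$, we have
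\[
e(Z)+\mu(Z)\leq\bigl(e(Z_0)+\mu(Z_0)\bigr)+\bigl(e(Z_1)+e(Z_1,M_0)+\mu(Z_1)\bigr)\leq|Z|.\qedhere
\]
\end{proof}

Suppose that $(M_0,L_0,R_0)$ is an admissible partition of $\HH|_X$. The \emph{residual marked graph} is $\HH'=(H-X,A',B',\mu')$, where
\[
A'=(A\cup N(L_0))\setminus X,\qquad B'=(B\cup N(R_0))\setminus X,\qquad \mu'=\mu+d_{M_0}.
\]
Let $w'$ denote its weight function.

\begin{lemma}
\label{lem:residual}
If $\HH'$ has an admissible partition, then so does $\HH$. Moreover, every $X'\subseteq V(H)\setminus X$ satisfies
\[
w(X\cup X')\geq w(X)+w'(X')+e(L_0,A\cap X').
\]
\end{lemma}

\begin{proof}
Let $(M_1,L_1,R_1)$ be admissible for $\HH'$. By the choice of $A'$ and $B'$, there are no edges between $L_0$ and $R_1$ or between $R_0$ and $L_1$. The set $M_0\cup M_1$ is $\mu$-light by Lemma~\ref{lem:glue}. Hence $(M_0\cup M_1,L_0\cup L_1,R_0\cup R_1)$ is admissible for $\HH$.

For the inequality, compare the contributions of a vertex $v\in X'$ to $w'(X')$ and to $w(X')$. The first exceeds the second by at most
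\[
d_{L_0}(v)+d_{R_0}(v)+d_{M_0}(v),
\]
and the term $d_{L_0}(v)$ can be omitted if $v\in A$. Therefore
\[
w'(X')\leq w(X')+e(X,X')-e(L_0,A\cap X').
\]
It remains to use $w(X\cup X')=w(X)+w(X')+e(X,X')$.
\end{proof}

\section{Existence of admissible partitions}
\label{sec:extension}

This section is devoted to the proof of the following statement.

\begin{theorem}
\label{thm:extension}
If $w(X)<1$ for every vertex set $X$ of a marked graph, then the marked graph has an admissible partition.
\end{theorem}

Suppose that this is false. Let $\HH=(H,A,B,\mu)$ be a counterexample with the fewest vertices, and put $V=V(H)$. We will use the following consequence of minimality and Lemma~\ref{lem:residual}. Whenever $X$ is nonempty and an admissible partition of $\HH|_X$ is given, the residual marked graph has no admissible partition, and so it contains a set $X'$ with $w'(X')\geq1$.

\begin{lemma}
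\label{lem:gap}
If $\varnothing\neq X\subsetneq V$, then $w(X)<0$.
\end{lemma}

\begin{proof}
By minimality, $\HH|_X$ has an admissible partition. Take a set $X'$ with $w'(X')\geq1$ in the residual marked graph. Lemma~\ref{lem:residual} gives $w(X)+1\leq w(X\cup X')<1$.
\end{proof}

\begin{lemma}
\label{lem:Tx}
Every $x\in A$ belongs to a set $T_x\subseteq V$ such that
\begin{equation}
\label{eq:Tx}
w(T_x)\geq 2-\alpha+f(\mu(x))+d_{A\cap T_x}(x).
\end{equation}
\end{lemma}

\begin{proof}
If $x\in B$, take $T_x=\{x\}$. Otherwise $w(\{x\})=1+f(\mu(x))-\alpha$, and $(\varnothing,\{x\},\varnothing)$ is an admissible partition of $\HH|_{\{x\}}$. Take $X'$ with $w'(X')\geq1$ in the residual marked graph and put $T_x=X'\cup\{x\}$. Then \eqref{eq:Tx} follows from Lemma~\ref{lem:residual}.
\end{proof}

Fix such a set $T_x$ for every $x\in A$. The partition $(A,\varnothing,V\setminus A)$ satisfies the first two conditions of admissibility. Consequently,
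\begin{equation}
\label{eq:Anotlight}
A\text{ is not $\mu$-light.}
\end{equation}
From here on the two classes are treated separately.

\begin{proof}[Proof of Theorem~\ref{thm:extension} for $\Psi=\PF$]
All weights are integers, so $w(X)\leq0$ for all $X$. Put $g(v)=3-|A\cap\{v\}|-|B\cap\{v\}|-\mu(v)$, so that $w(X)=e(X)-g(X)$. Taking singletons for $X$ shows that $g\geq0$. Orient $H$ as in Theorem~\ref{thm:orientation}, and let $\delta(X)$ be the number of edges directed from $V\setminus X$ to $X$. Summing the in-degrees over $X$ gives $e(X)+\delta(X)\leq g(X)$, that is, $w(X)\leq-\delta(X)$. Now \eqref{eq:Tx} yields
\[
\mu(x)+d_{A\cap T_x}(x)+\delta(T_x)\leq1\qquad\text{for all }x\in A.
\]
Every edge directed from a vertex of $A$ to $x$ is counted by $d_{A\cap T_x}(x)$ or by $\delta(T_x)$. Hence the number of such edges is at most $1-\mu(x)$. Summing over $x\in Z$, we get $e(Z)+\mu(Z)\leq|Z|$ for every $Z\subseteq A$, contrary to~\eqref{eq:Anotlight}.
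\end{proof}

For the rest of the section, let $\Psi=\F$ and $\alpha=\frac83$. By~\eqref{eq:Anotlight}, there is a nonempty set $C\subseteq A$ such that $d_C(x)+\mu(x)\geq2$ for all $x\in C$.

\begin{lemma}
\label{lem:core}
Let $x\in C$. Then $T_x\neq V$, the vertex $x$ has at least two neighbours in $C$, and none of its neighbours in $C$ lies in $T_x$.
\end{lemma}

\begin{proof}
If $T_x=V$, then \eqref{eq:Tx} gives
\[
w(V)\geq-\tfrac23+\bigl(\mu(x)-\tfrac13\bigr)+d_C(x)\geq1,
\]
which is impossible. So $T_x\neq V$, and $w(T_x)<0$ by Lemma~\ref{lem:gap}. By~\eqref{eq:Tx} again, $f(\mu(x))+d_{A\cap T_x}(x)<\frac23$. Since $f(t)\geq\frac23$ for $t\geq1$, this forces $\mu(x)=0$ and $d_{A\cap T_x}(x)=0$. In particular, $d_C(x)\geq2$.
\end{proof}

Let $z\in C$ and $X\subseteq V$. We have $w(T_z)\geq-\frac23$ by~\eqref{eq:Tx}. Also $X\cap T_z\neq V$, so $w(X\cap T_z)\leq0$ by Lemma~\ref{lem:gap}. Therefore Lemma~\ref{lem:modular} gives
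\begin{equation}
\label{eq:union}
w(X\cup T_z)\geq w(X)-\tfrac23+e(X\setminus T_z,\,T_z\setminus X).
\end{equation}

\begin{lemma}
\label{lem:path}
If $x,y,z\in C$ are distinct and $xy$, $yz$ are edges, then $z\notin T_x$.
\end{lemma}

\begin{proof}
Suppose that $z\in T_x$. By Lemma~\ref{lem:core}, $x,z\in T_x\setminus T_y$ and $y\in T_y\setminus T_x$. The edges $xy$ and $zy$ join these two sets, so \eqref{eq:union} gives $w(T_x\cup T_y)\geq-\frac43+2>0$. Hence $T_x\cup T_y=V$ by Lemma~\ref{lem:gap}.

Let $x'\neq y$ be another neighbour of $x$ in $C$. As $x'\notin T_x$, we have $x'\in T_y\setminus T_x$. Thus $xx'$ is a third edge between $T_x\setminus T_y$ and $T_y\setminus T_x$, and \eqref{eq:union} gives $w(V)\geq-\frac43+3>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension} for $\Psi=\F$]
By Lemma~\ref{lem:core}, we can choose an edge $xy$ inside $C$, a neighbour $x'\in C\setminus\{y\}$ of $x$, and a neighbour $z\in C\setminus\{x\}$ of $y$. The case $x'=z$ is allowed. Put $U=T_x\cup T_y$. The edge $xy$ joins $T_x\setminus T_y$ to $T_y\setminus T_x$, so \eqref{eq:union} gives $w(U)\geq-\frac13$.

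By Lemmas~\ref{lem:core} and~\ref{lem:path}, we have $x',z\notin U$ and $x,y\notin T_z$. Hence the edge $yz$ joins $U\setminus T_z$ to $T_z\setminus U$, and
\[
w(U\cup T_z)\geq-\tfrac13-\tfrac23+1=0.
\]
Lemma~\ref{lem:gap} implies that $U\cup T_z=V$, and so $x'\in T_z\setminus U$. Then $xx'$ is a second edge between $U\setminus T_z$ and $T_z\setminus U$. Applying \eqref{eq:union} once more, we obtain $w(V)\geq1$, a contradiction.
\end{proof}

\begin{remark}
\label{rmk:sharp}
For forests, Theorem~\ref{thm:extension} fails with $\alpha=\frac83+\varepsilon$ for every $\varepsilon>0$, even if $\mu\equiv0$ and $w(X)\leq0$ for all $X$. Take the complete ternary tree of depth $t\geq1+\frac1{3\varepsilon}$, join every three siblings by a triangle, and delete the root. Let $A$ be the set of children of the root and $B$ the set of leaves. In an admissible partition no triangle lies in $M$. So $L$ contains a vertex of $A$, then one of its children, and eventually a vertex of $B$, which is impossible.

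To bound the weights, regard each mark in $A$ as an edge to the deleted root. Charge each mark in $B$ to its vertex and split each triangle edge equally between its ends. Charge the share $s_j=\min\{1,\frac23+j\varepsilon\}$ of the edge from a vertex of height $j$ to its parent to that vertex, and the rest to the parent. Leaves have height $0$, and $s_{t-1}=1$. A leaf receives $\frac83$, and a vertex of height $j\geq1$ receives $1+3(1-s_{j-1})+s_j\leq\frac83+\varepsilon$. Hence $w(X)\leq0$ for all $X$.
\end{remark}

\section{Sets incident with few edges}
\label{sec:local}

We now prove a local form of the main results. It makes no assumption on the edges that are not incident with the given set.

\begin{theorem}
\label{thm:local}
Let $G$ be a graph, and let $S\subseteq V(G)$ be incident with fewer than $\alpha|S|$ edges. Then there is a nonempty set $Y\subseteq S$ such that $G|_{N(Y)}\in\Psi$.
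\end{theorem}

Suppose not, and choose a counterexample $(G,S)$ with $|S|$ as small as possible. Put $K=V(G)\setminus S$. Adding edges inside $K$ preserves a counterexample, so we assume that $K$ is a clique. For $X\subseteq S$, let
\[
c(X)=e(X)+e(X,K)-\alpha|X|.
\]
The hypothesis says that $c(S)<0$. In particular, $S\neq\varnothing$.

\begin{lemma}
\label{lem:negative}
If $\varnothing\neq X\subseteq S$, then $c(X)<0$.
\end{lemma}

\begin{proof}
The pair $(G,S\setminus X)$ does not satisfy the conclusion of the theorem. By minimality, $S\setminus X$ is incident with at least $\alpha|S\setminus X|$ edges. Exactly $e(X)+e(X,K)$ further edges are incident with $S$. Hence $c(X)\leq c(S)<0$.
\end{proof}

\begin{lemma}
\label{lem:grow}
Let $X\subseteq S$, and let $(M,L,R)$ be a partition of $K\cup X$ with $\varnothing\neq R\subseteq X$ and no edges between $L$ and $R$. Let $\mu\colon S\setminus X\to\mathbb Z_{\geq0}$ satisfy
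\begin{equation}
\label{eq:valid}
G|_{M\cup M'}\in\Psi\quad\text{for every $\mu$-light set }M'\subseteq S\setminus X.
\end{equation}
Then there is a set $X'\subseteq S\setminus X$ such that
\[
c(X\cup X')\geq c(X)+1+\sum_{v\in X'}\bigl(d_M(v)-f(\mu(v))\bigr).
\]
If $G|_M\in\Psi$, then \eqref{eq:valid} holds for $\mu=d_M$.
\end{lemma}

\begin{proof}
Mark the graph $G|_{S\setminus X}$ with $\mu$ and with the sets $A$ and $B$ of its vertices that have a neighbour in $L$ and in $R$, respectively. Suppose that it has an admissible partition $(M',L',R')$. Then the nonempty set $Y=R\cup R'\subseteq S$ has no neighbours in $L\cup L'$. So $N(Y)\subseteq M\cup M'$, and $G|_{N(Y)}\in\Psi$ by~\eqref{eq:valid}. This contradicts the choice of $(G,S)$.

By Theorem~\ref{thm:extension}, there is thus a set $X'\subseteq S\setminus X$ with $w(X')\geq1$. For this set,
\[
\begin{split}
c(X\cup X')-c(X)&=e(X')+e(X',L)+e(X',R)+e(X',M)-\alpha|X'|\\
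&\geq w(X')+\sum_{v\in X'}\bigl(d_M(v)-f(\mu(v))\bigr).
\end{split}
\]
The last assertion follows from Observation~\ref{obs:light} and Lemma~\ref{lem:glue}.
\end{proof}

\begin{lemma}
\label{lem:gap2}
If $\varnothing\neq X\subsetneq S$, then $c(X)<-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:negative}, the set $X$ is incident with fewer than $\alpha|X|$ edges of the graph $G|_{K\cup X}$. By minimality, there is a nonempty $R\subseteq X$ whose neighbourhood $M$ in this graph satisfies $G|_M\in\Psi$. Let $L$ be the rest of $K\cup X$, and apply Lemma~\ref{lem:grow} with $\mu=d_M$. Since $f(t)\leq t$, we obtain $c(X)+1\leq c(X\cup X')$. The right-hand side is negative by Lemma~\ref{lem:negative}.
\end{proof}

\begin{corollary}
\label{cor:one}
Every vertex of $S$ has at most one neighbour in $K$.
\end{corollary}

\begin{proof}
Every $v\in S$ has degree at least $3$, since otherwise $Y=\{v\}$ satisfies the theorem. If $|S|=1$, this gives $c(S)\geq3-\alpha\geq0$, which is false. So $|S|\geq2$, and Lemma~\ref{lem:gap2} yields $d_K(v)-\alpha<-1$. Hence $d_K(v)<2$.
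\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $G|_{N(S)}\notin\Psi$, the set $N(S)\subseteq K$ contains two distinct vertices $k_1,k_2$. Let $v_i\in S$ be a neighbour of $k_i$. By Corollary~\ref{cor:one}, $v_1\neq v_2$, and $k_i$ is the only neighbour of $v_i$ in $K$. Put
\[
X=R=\{v_1\},\qquad M=\{k_1,k_2\},\qquad L=K\setminus M.
\]
There are no edges between $L$ and $R$, and $c(X)=1-\alpha$. Let $D$ be the set of vertices of $S\setminus\{v_1\}$ that have a neighbour in $M$. Then $v_2\in D$, and $d_M(v)=1$ for all $v\in D$.

Consider any function $\mu\leq d_M$ that satisfies~\eqref{eq:valid}, and let $X'$ be the set given by Lemma~\ref{lem:grow}. All terms of the sum in that lemma are nonnegative, so $c(X\cup X')\geq2-\alpha\geq-1$. By Lemma~\ref{lem:gap2}, this forces $X\cup X'=S$. Therefore
\begin{equation}
\label{eq:final}
0>c(S)\geq2-\alpha+\sum_{v\in D}\bigl(1-f(\mu(v))\bigr).
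\end{equation}
It remains to choose $\mu$ so that the right-hand side is nonnegative.

\textbf{Case 1:} $\Psi=\F$ and $|D|\geq2$. Take $\mu=d_M$. The right-hand side of~\eqref{eq:final} equals $-\frac23+\frac13|D|\geq0$.

\textbf{Case 2:} $\Psi=\F$ and $D=\{v_2\}$. Take $\mu\equiv0$. Condition~\eqref{eq:valid} holds, because two disjoint forests joined by at most one edge form a forest. The right-hand side of~\eqref{eq:final} equals $\frac13$.

\textbf{Case 3:} $\Psi=\PF$. Take $\mu(v_2)=0$ and $\mu(v)=d_M(v)$ for all other $v$. To check~\eqref{eq:valid}, let $M'$ be $\mu$-light, and let $Z=Z_0\cup Z_1$ with $Z_0\subseteq M$ and $Z_1\subseteq M'$. If $Z_0=\varnothing$, then $e(Z)\leq|Z|$ because $M'$ is $\mu$-light. Otherwise $e(Z_0)=|Z_0|-1$ and $e(Z_0,Z_1)\leq\mu(Z_1)+1$, so
\[
e(Z)\leq|Z_0|+e(Z_1)+\mu(Z_1)\leq|Z|.
\]
Thus \eqref{eq:valid} holds. The right-hand side of~\eqref{eq:final} equals $-1+1=0$.

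In each case \eqref{eq:final} is violated, and the theorem is proved.
\end{proof}

\section{Estimates for forest and pseudoforest cuts}
\label{sec:estimates}

\begin{proof}[Proof of Theorems~\ref{thm:forest} and~\ref{thm:pseudo}]
Let $G$ have $n\geq5$ vertices and no $\Psi$-cut. We show that
\begin{equation}
\label{eq:goal}
|E(G)|\geq\alpha(n-2)+1.
\end{equation}
The right-hand side equals $\frac{8n-13}{3}$ for $\Psi=\F$ and $3n-5$ for $\Psi=\PF$, so this implies both theorems.

If $G$ is complete, then \eqref{eq:goal} follows from $\binom n2\geq3n-5$. Otherwise, choose nonadjacent vertices $u$ and $v$, and mark the graph $G-\{u,v\}$ with $A=N(\{u\})$, $B=N(\{v\})$ and $\mu\equiv0$. If $(M,L,R)$ were an admissible partition, then $M$ would be a $\Psi$-cut of $G$ separating $L\cup\{u\}$ from $R\cup\{v\}$. Hence, by Theorem~\ref{thm:extension}, there is a set $X$ with $w(X)\geq1$. A single vertex has weight at most $2-\alpha<0$, so $|X|\geq2$. The set $W=X\cup\{u,v\}$ thus satisfies $|W|\geq4$ and
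\begin{equation}
\label{eq:W}
e(W)=e(X)+|A\cap X|+|B\cap X|\geq\alpha(|W|-2)+1.
\end{equation}

Put $S=V(G)\setminus W$, and suppose that $S$ is incident with fewer than $\alpha|S|$ edges. Let $G'$ be obtained from $G$ by turning $W$ into a clique. Theorem~\ref{thm:local} gives a nonempty set $Y\subseteq S$ with $G'|_{N(Y)}\in\Psi$. Here $N(Y)$ is the same in $G$ and in $G'$. Since $K_4\notin\Psi$, some vertex of $W$ lies outside $N(Y)$, and $N(Y)$ separates this vertex from $Y$. So $N(Y)$ is a $\Psi$-cut of $G$, a contradiction.

Therefore $S$ is incident with at least $\alpha(n-|W|)$ edges. Together with~\eqref{eq:W}, this gives~\eqref{eq:goal}.
\end{proof}

\section{Conclusion}

The coefficient in Conjecture~\ref{cnj:main} is now known to lie between $8/3$ and $3$. By Remark~\ref{rmk:sharp}, the gap cannot be narrowed by improving the constant in Theorem~\ref{thm:extension}. The examples in that remark do not refute the conjecture. If we add two new vertices with neighbourhoods $A$ and $B$, then the neighbourhood of any two sibling leaves is a forest cut. Further progress along these lines would have to use such cuts, which do not respect the prescribed sides.

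We also note that the higher analogues of the conjecture fail early. Aubian et al.~\cite{Aubian} considered the statement that a graph with fewer than $kn-\binom{k+1}2$ edges has a $(k-1)$-colourable cut. They disproved it for large $k$ and asked for the smallest $k$ at which it fails. It fails already for $k=5$. Take one copy of $K_{13}$ and $29$ copies of $K_7$. Join each $K_7$ to $K_{13}$ by $13$ edges with distinct ends in $K_{13}$, two at each of six vertices of $K_7$ and one at the seventh. The resulting graph has $n=216$ vertices and $1064=5n-16$ edges. A vertex set containing no $K_5$ misses at least three vertices of each $K_7$. These have at least five neighbours in $K_{13}$, and the set misses one of them as well. Hence such a set is not a cut.

\end{document}
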